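\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bv}{\mathfrak{v}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\UV}{$1$-$UV_0$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Recovering spaces from earring groups]
{Recovering spaces from earring groups\\ (general case)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected, locally path-connected, separable metric space, and let $E(X,D)$ be Eda's earring space over a countable dense set $D\subseteq X$. We prove that the abstract group $\pi_1(E(X,D))$ always determines $X$ up to homeomorphism. Eda proved this for simply connected, locally simply connected $X$. We show that his two conditions are necessary, as well as sufficient, for the group to embed in the Hawaiian earring group. We also determine exactly when it embeds naturally in the inverse limit of the free products of $\pi_1(X)$ with free groups of finite rank. In that case every isomorphism between such groups is induced by a homotopy equivalence.
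\end{abstract}
\maketitle

\section{Introduction and definitions}

The fundamental group of a wild space may remember the points of the space. Eda \cite{E:spatial} showed this for a class of everywhere wild one-dimensional spaces, and Conner and Eda \cite{CE} gave a procedure which rebuilds such spaces from their groups. In \cite{E:wild} Eda made an arbitrary separable metric space $X$ wild, by attaching a null sequence of circles along a countable dense set $D$. For the resulting space $E(X,D)$ he proved the following \cite[Theorem 3.2, Corollaries 3.5 and 3.6]{E:wild}.
\begin{quote}
Suppose that $X$ is simply connected and locally simply connected. Then $\pi_1(E(X,D))$ embeds in the Hawaiian earring group. Among those $X$ which are also locally path-connected, this group determines $X$.
\end{quote}
He announces a sequel on non-simply-connected spaces, which we have not seen, and he explains that his way of recovering $X$ needs $\pi_1(X)$ to be countable \cite[Remark 1.1]{E:wild}. Call, Kennedy, Kent and Starr \cite{CKKS} have recently studied $E(X,D)$ under the name \emph{berbering}. Their two main theorems keep both of Eda's hypotheses.

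Here we treat all connected, locally path-connected, separable metric spaces, and so all Peano continua.
\begin{itemize}
\item[(A)] The group $\pi_1(E(X,D))$ determines $X$ up to homeomorphism, with no further hypothesis. So does its natural image in the Hawaiian earring group (Theorem~\ref{thm:recover}).
\item[(B)] The natural map from $\pi_1(E(X,D))$ to the inverse limit of the groups $\pi_1(X)*\mathbb{Z}*\cdots*\mathbb{Z}$ is injective if and only if $X$ has the property \UV\ recalled below. The group is isomorphic to a subgroup of the Hawaiian earring group if and only if $X$ is simply connected and locally simply connected (Theorems~\ref{thm:limit} and \ref{thm:embed}).
\item[(C)] If $X$ is \UV, every isomorphism from $\pi_1(E(X,D))$ to another such group is induced by a homotopy equivalence. We also find exactly the spaces for which \cite[Theorem 3.4]{E:wild} holds, in the sense that all homomorphisms from the Hawaiian earring group are induced by maps (Theorems~\ref{thm:iso} and \ref{thm:hawaii}).
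\end{itemize}
The difficulty in (A) is that $\pi_1(X)$ may itself be wild. We overcome it by showing that the kernel of the natural map to the Hawaiian earring group can be read off from the free product decompositions of $\pi_1(E(X,D))$.

We now fix the notation. Unless we say otherwise, $X$ and $Y$ are connected, locally path-connected, separable metric spaces with more than one point, and $D\subseteq X$ and $D'\subseteq Y$ are countable and dense. Let $\HH$ be the Hawaiian earring with base point $o$, and let $\HH_D$ be a copy of it whose circles $S_d$ are indexed by $D$. Identify $X$ with $X\times\{o\}$, let $C_d=\{d\}\times S_d$, and for $A\subseteq D$ put
\[
E(X,A)=X\cup\bigcup_{d\in A}C_d\ \subseteq\ X\times\HH_D .
\]
The space $E=E(X,D)$ is locally path-connected. Let $r_A:E\to E(X,A)$ be the retraction which collapses the other circles, let $r=r_\emptyset$, and let $\sigma:E\to\HH_D$ be the projection. Fix $x_0\in X$ and put
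\[
G=\pi_1(E,x_0),\qquad K=\ker\sigma_*,\qquad R=\sigma_*(G).
\]
The corresponding objects for $(Y,D')$ are $E'$, $G'$, $K'$ and $R'$.

A map on $E$ which is continuous on $X$ and on each circle is continuous, provided that the diameters of the images of $C_{d_k}$ tend to $0$ whenever distinct points $d_k$ converge in $X$. The same holds for homotopies which are stationary on $X$, and likewise for $\HH$. We call this the \emph{gluing criterion}.

Homotopies of paths fix the end points, and $f^-$ is the reverse of $f$. A sequence of paths or sets \emph{shrinks to} $x$ if every neighborhood of $x$ contains almost all of them. Let $w_d$ be a loop at $d$ going once around $C_d$. A path $f$ with end points in $X$ is \emph{proper} if its restriction to the closure of each component of $f^{-1}(E\setminus X)$ is a linear reparametrization of some $w_d$ or $w_d^-$. These restrictions are the \emph{windings} of $f$; there are finitely many on each circle. Every path with end points in $X$ is homotopic within its own image to a proper path, as in \cite[Lemma 2.8]{E:wild}.

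A homomorphism $h$ of fundamental groups is \emph{induced by} a map $\varphi$ if there is a path $p$ with $h[\ell]=[p\,(\varphi\ell)\,p^-]$ for all loops $\ell$ at the base point.

A space is \emph{locally simply connected} if every neighborhood $U$ of a point contains a neighborhood $U_0$ of that point such that all loops in $U_0$ are null-homotopic in $U$. This is the form of the condition used in \cite{E:wild}. The space is \UV\ if the same holds for those loops in $U_0$ which are null-homotopic in the whole space; see \cite{BF}. For simply connected spaces the two conditions coincide.

\begin{rmk}
Local path-connectedness cannot be omitted from (A). Let $X$ be the Warsaw circle. There is a continuous bijection $j:[0,\infty)\to X$ through which all paths and homotopies of paths lift. If $D$ is countable and dense in $[0,\infty)$, the induced bijection $E([0,\infty),D)\to E(X,j(D))$ has the same lifting property. Hence the two fundamental groups are isomorphic.
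\end{rmk}

\section{Actions on trees}

Let $\mathcal{H}=\pi_1(\HH,o)$, and let $\mathcal{H}_{>n}$ be the subgroup carried by all but the first $n$ circles. We use three published results.
\begin{itemize}
\item[(H1)] Every nontrivial element of $\mathcal{H}$ survives the retraction onto some finite union of circles \cite[Theorem A.1]{E:free}.
\item[(H2)] Every homomorphism from $\mathcal{H}$ to a free group is trivial on some $\mathcal{H}_{>n}$ \cite{Higman,E:free}.
\item[(H3)] Every homomorphism from $\mathcal{H}$ to a free product of groups maps some $\mathcal{H}_{>n}$ into a conjugate of one of the factors \cite[Theorem 1.3]{E:atom}.
\end{itemize}

Call an action on a simplicial tree \emph{edge-free} if no nontrivial element maps an edge to itself. The following facts about such actions are standard \cite{Serre}. The group is the free product of a free group and some vertex stabilizers. A nontrivial element either fixes exactly one vertex, or is hyperbolic and translates along an axis. A subgroup without hyperbolic elements fixes a vertex, because the product of two nontrivial elements with different fixed vertices is hyperbolic.

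If $\Phi$ is free with basis $(\tau_i)$, then $A*\Phi$ acts edge-freely on the \emph{tree of} $A*\Phi$. Its vertices are the cosets $gA$, and it has an edge $(g,i)$ from $gA$ to $g\tau_iA$ for each $g$ and $i$.

\begin{lmm}\label{lmm:elliptic}
Let $Z$ be a metric space, let $\Gamma$ act edge-freely on a tree, and let $h:\pi_1(Z,z)\to\Gamma$ be a homomorphism. Then $z$ has a neighborhood $W$ such that the image of $\pi_1(W,z)$ in $\Gamma$ fixes a vertex.
\end{lmm}
\begin{proof}
Otherwise there are loops at $z$ which shrink to $z$ and have hyperbolic images. They define a map $\HH\to Z$, and so a homomorphism $\mathcal{H}\to\Gamma$ for which the image of every $\mathcal{H}_{>n}$ contains a hyperbolic element. This contradicts (H3) and (H2).
\end{proof}

In the rest of this section $\Gamma$ is either $G$ or $R$. For $x\in X$ fix a path $p_x$ in $X$ from $x_0$ to $x$, with $p_{x_0}$ constant. If $f$ is a path in $E$ from $x\in X$ to $y\in X$, let $\cl{f}$ be the image of $[p_xfp_y^-]$ in $\Gamma$. Then $\cl{fg}=\cl{f}\cl{g}$. For a neighborhood $V$ of $x$ in $E$ put
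\[
\Gamma(x,V)=\{\cl{\ell}:\ell\text{ is a loop in }V\text{ at }x\}.
\]
This group is nontrivial, as it contains a conjugate of some $\cl{w_d}$.

For $S\subseteq D$ let $\Gamma^S$ be the image of $\pi_1(E(X,D\setminus S),x_0)$ in $\Gamma$. For finite $F\subseteq D$ we have
\[
\Gamma=\Gamma^F*\Phi_F,
\]
where $\Phi_F$ is free with basis $\cl{w_d}$, $d\in F$. For $G$ this is van Kampen's theorem. For $R$ it follows from the corresponding decomposition of $\pi_1(\HH_D)$. Let $T_F$ be the tree of this free product, and let $T_d=T_{\{d\}}$. In each of these trees we write $\bv$ for the vertex $\Gamma^F$. If $F\subseteq F_1$, then $T_F$ is obtained from $T_{F_1}$ by collapsing the edges $(g,d)$ with $d\notin F$.

\begin{dfn}
The \emph{support} of $g\in\Gamma$ is the set $\supp g$ of all $d\in D$ such that $g$ is hyperbolic on $T_d$.
\end{dfn}

The support is invariant under conjugation. If $g$ is hyperbolic on $T_F$, the labels on its axis are exactly the points of $F\cap\supp g$; otherwise this set is empty. We have $\supp\cl{\ell}\subseteq\im\ell$ for every loop $\ell$. By (H1), an element with nontrivial image in $R$ has nontrivial projection to some $\Phi_F$, and so has nonempty support.

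\begin{lmm}\label{lmm:cross}
Let $f:[0,1]\to E$ be a proper path, and consider the geodesic from $\bv$ to $\cl{f}\bv$ in $T_F$. Each of its vertices is $\cl{f|[0,t]}\bv$ for some $t\in f^{-1}(X)$. For each of its edges $(g,d)$, some end point $t$ of a winding on $C_d$ satisfies $\cl{f|[0,t]}=g$.
\end{lmm}
\begin{proof}
Write $f=f_0w_{d_1}^{\pm1}f_1\cdots w_{d_k}^{\pm1}f_k$, with $d_i\in F$ and $f_i$ in $E(X,D\setminus F)$. The partial products trace an edge path from $\bv$ to $\cl{f}\bv$, and this edge path contains the geodesic. For an edge, take the beginning of the corresponding winding if its exponent is $1$, and the end otherwise.
\end{proof}

We call the least such $t$ the \emph{time} of the edge $(g,d)$. Applying the lemma to $f|[0,s]$, where $f(s)\in X$, shows that an edge which separates $\bv$ from $\cl{f|[0,s]}\bv$ has time at most $s$.

\begin{lmm}\label{lmm:conj}
Let $\alpha$ and $\beta$ be loops at points $y$ and $x$ of $X$ respectively. Suppose that $\cl{\beta}=c\cl{\alpha}c^{-1}$ and $\supp\cl{\alpha}\ne\emptyset$. Then $\im\alpha$ meets $\im\beta$, and $c=\cl{q}$ for a path $q$ from $x$ to $y$ in $\im\alpha\cup\im\beta$.
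\end{lmm}
\begin{proof}
We may assume that both loops are proper. Let $(g,d)$ be an edge of the axis of $\cl{\alpha}$ in some $T_d$. Then $(cg,d)$ is on the axis of $\cl{\beta}$. For large $n$ the edge $(\cl{\alpha}^ng,d)$ separates $\bv$ from $\cl{\alpha^{2n}}\bv$, and $(\cl{\beta}^ncg,d)$ separates $\bv$ from $\cl{\beta^{2n}}\bv$. By Lemma~\ref{lmm:cross} there are initial parts $\alpha'$ of $\alpha^{2n}$ and $\beta'$ of $\beta^{2n}$, both ending at $d$, with $\cl{\alpha'}=\cl{\alpha}^ng$ and $\cl{\beta'}=\cl{\beta}^ncg=c\cl{\alpha'}$. Take $q=\beta'(\alpha')^-$.
\end{proof}

\begin{dfn}
Let $Z$ be a path-connected metric space. A homomorphism $h:\pi_1(Z)\to\Gamma$ is \emph{active} at $z$ if every neighborhood of $z$ contains a loop at $z$ whose image under $h$ has nonempty support. This does not depend on the path used to change the base point.
\end{dfn}

The next lemma produces points of $X$ from the group. The use of large exponents in its proof goes back to Higman \cite{Higman}.

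\begin{lmm}\label{lmm:point}
Let $h:\pi_1(Z,z)\to\Gamma$ be active at $z$, and write $H(W)$ for the image of $\pi_1(W,z)$ in $\Gamma$. There are $y\in X$ and $u\in\Gamma$ such that, for every neighborhood $V$ of $y$ in $E$, some neighborhood $W$ of $z$ satisfies $u^{-1}H(W)u\subseteq\Gamma(y,V)$.
\end{lmm}
\begin{proof}
Choose loops $a_k$ at $z$ shrinking to $z$, points $d_k$ in the support of $\alpha_k=h[a_k]$, and edges $(g_k,d_k)$ on the axis of $\alpha_k$ in $T_{d_k}$.

\smallskip
\noindent\emph{Claim.} Let $b_k$ be loops at $z$ shrinking to $z$, and let $\beta_k=h[b_k]$. After passing to subsequences of $(a_k,d_k,g_k)$ and of $(b_k)$, there are paths $\mu_k$ from $d_k$ to $d_{k+1}$ which shrink to a point of $X$ and satisfy $\cl{\mu_k}=g_k^{-1}\beta_kg_{k+1}$.

\smallskip
Choose the terms in the order $a_1,b_1,a_2,b_2,\dots$. By Lemma~\ref{lmm:elliptic} we can arrange that $b_k,a_{k+1},b_{k+1},\dots$ lie in a neighborhood $W_k$ such that $H(W_k)$ fixes a vertex $v_k$ of $T_{d_k}$. In $T_{\{d_k,d_{k+1}\}}$, the axis of $\alpha_{k+1}$ contains $(g_{k+1},d_{k+1})$ and has no edge labelled $d_k$. Its image in $T_{d_k}$ is therefore the unique fixed vertex of $\alpha_{k+1}$. Thus
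\begin{equation}\label{eq:vertex}
g_{k+1}\bv=v_k\quad\text{in }T_{d_k}.
\end{equation}

Let $B_k$ be the closed ball in $T_{d_k}$ about $v_k$ whose radius is the distance from $v_k$ to $\bv$. We choose positive integers $n_k$ inductively, writing
\[
P_0=1,\qquad P_k=\alpha_1^{2n_1}\beta_1\cdots\alpha_k^{2n_k}\beta_k .
\]
Take $n_k$ so large that $(g_k,d_k)$ and $(\alpha_kg_k,d_k)$, in this order, separate $\alpha_k^{-n_k}P_{k-1}^{-1}\bv$ from $\alpha_k^{n_k}B_k$. Then the edges
\[
e_k=(P_{k-1}\alpha_k^{n_k}g_k,d_k),\qquad e_k'=(P_{k-1}\alpha_k^{n_k+1}g_k,d_k),
\]
in this order, separate $\bv$ from $P_{k-1}\alpha_k^{2n_k}B_k=P_kB_k$.

Let $f$ be a proper loop at $x_0$ with $\cl{f}=h[a_1^{2n_1}b_1a_2^{2n_2}b_2\cdots]$. Since $\cl{f}\in P_kH(W_k)$, we have $\cl{f}\bv\in P_kB_k$. So $e_k$ and $e_k'$ have times $t_k\le t_k'$. By \eqref{eq:vertex},
\[
\cl{f|[0,t_{k+1}]}\bv=P_k\alpha_{k+1}^{n_{k+1}}g_{k+1}\bv=P_kv_k\quad\text{in }T_{d_k},
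\]
and so $t_k'\le t_{k+1}$. The times therefore converge, and the paths $f|[t_k,t_{k+1}]$ shrink to a point of $X$. The loop $\lambda_k=f|[t_k,t_k']$ at $d_k$ satisfies $\cl{\lambda_k}=g_k^{-1}\alpha_kg_k$, and
\[
\cl{f|[t_k,t_{k+1}]}=g_k^{-1}\alpha_k^{n_k}\beta_k\alpha_{k+1}^{n_{k+1}}g_{k+1}.
\]
The paths $\mu_k=\lambda_k^{-n_k}\,(f|[t_k,t_{k+1}])\,\lambda_{k+1}^{-n_{k+1}}$ prove the claim.

\smallskip
Apply the claim first with constant loops $b_k$, and keep only the resulting subsequence of $(a_k,d_k,g_k)$. Let $y=\lim d_k$. The paths $q_k=\mu_k\mu_{k+1}\cdots$ run from $d_k$ to $y$ and shrink to $y$, and $u=g_k\cl{q_k}$ does not depend on $k$.

If the conclusion fails for some $V$, there are loops $b_k$ shrinking to $z$ with $u^{-1}\beta_ku\notin\Gamma(y,V)$ for all $k$. Apply the claim again, relabelling the $q_k$ along with the $d_k$. The new paths $\mu_k$ also shrink to $y$, and $u^{-1}\beta_ku=\cl{q_k^-\mu_kq_{k+1}}$. This lies in $\Gamma(y,V)$ for large $k$, a contradiction.
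\end{proof}

\section{General case}

We first recognize $K$ inside $G$. The propagation of a fixed vertex in the next proof is modelled on Eda's treatment of everywhere wild spaces \cite{E:atom}.

\begin{lmm}\label{lmm:kernel}
Let $h:G\to A*\Phi$ be an injective homomorphism, where $A$ is any group and $\Phi$ is free. Then the projection $A*\Phi\to\Phi$ kills $h(K)$.
\end{lmm}
\begin{proof}
Through $h$, the group $G$ acts edge-freely on the tree of $A*\Phi$. By Lemma~\ref{lmm:elliptic}, each $x\in X$ has a path-connected open neighborhood $V_x$ in $E$ such that $G(x,V_x)$ fixes a vertex $v_x$.

Let $q$ be a path in $V_x$ from $x$ to $y\in X$. The nontrivial group $\cl{q}G(y,V_x\cap V_y)\cl{q}^{-1}$ fixes both $v_x$ and $\cl{q}v_y$, so these vertices are equal. It follows that
\begin{equation}\label{eq:prop}
\cl{f}v_{y'}=v_y
\end{equation}
for every path $f$ from $y\in X$ to $y'\in X$ which lies in a single $V_x$.

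Let $S$ be the set of those $d$ for which $C_d$ lies in no $V_x$. Every point of $X$ has a neighborhood meeting $S$ in a finite set. Let $f$ be a loop at $x_0$ in $E(X,D\setminus S)$, and let $\delta$ be a Lebesgue number of the cover of $[0,1]$ by the sets $f^{-1}(V_x)$. Divide $[0,1]$ at finitely many points of $f^{-1}(X)$, so that each piece either has length less than $\delta$ or is mapped into one circle. Each piece lies in some $V_x$. By \eqref{eq:prop}, $[f]$ fixes $v_{x_0}$. Hence $h(G^S)$ is conjugate into $A$.

Now let $[f]\in K$. By compactness $F=S\cap\im(rf)$ is finite, and $[f]\in G^S*\Phi_F$. The projection of $[f]$ to $\Phi_F$ is trivial, since this projection factors through $\sigma_*$. So $[f]$ is in the normal closure of $G^S$, and $h[f]$ is in the normal closure of $A$.
\end{proof}

Together with (H1), this shows that $K$ is the intersection of the normal closures of all subgroups $A$ such that $G=A*\Phi$ with $\Phi$ free.

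\begin{thm}\label{thm:recover}
Let $X$ and $Y$ be connected, locally path-connected, separable metric spaces with more than one point, and let $D$ and $D'$ be countable dense subsets. The following are equivalent.
\begin{itemize}
\item[(1)] $X$ and $Y$ are homeomorphic.
\item[(2)] $E(X,D)$ and $E(Y,D')$ are homotopy equivalent.
\item[(3)] $\pi_1(E(X,D))$ and $\pi_1(E(Y,D'))$ are isomorphic.
\item[(4)] The subgroups $R$ and $R'$ of the Hawaiian earring group are isomorphic.
\end{itemize}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). For Peano continua this is \cite[Lemma 3.4]{CKKS}, and the same idea works here. Assume $X=Y$. A back-and-forth construction gives a bijection $j:D\to D'$ and paths $q_d$ in $X$ from $d$ to $j(d)$, where the path chosen at the $n$-th step has diameter less than $1/n$. Extend the identity of $X$ by $w_d\mapsto q_dw_{j(d)}q_d^-$ in one direction, and by $w_{j(d)}\mapsto q_d^-w_dq_d$ in the other. By the gluing criterion these maps are continuous and are homotopy inverses.

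(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(4). Let $h:G\to G'$ be an isomorphism. Apply Lemma~\ref{lmm:kernel} to the decompositions $G'=(G')^F*\Phi_F$ for all finite $F\subseteq D'$. By (H1) we get $h(K)\subseteq K'$. By symmetry $h(K)=K'$, and so $R\cong R'$.

(4)$\Rightarrow$(1). Let $h:R\to R'$ be an isomorphism. Nontrivial elements of $R'$ have nonempty support, so $h\sigma_*$ is active at every $x\in X$. Lemma~\ref{lmm:point} gives a point $\varphi(x)\in Y$ with the following property: for every neighborhood $V$ of $\varphi(x)$ in $E'$, there is a neighborhood $W$ of $x$ in $E$ such that $h(R(x,W))$ is conjugate into $R'(\varphi(x),V)$. In the same way $h^{-1}$ gives $\psi:Y\to X$.

Observe that if $R'(y_1,V_1)$ and $R'(y_2,V_2)$ contain conjugate nontrivial elements, then $V_1$ meets $V_2$, since both contain the support. The same holds for $R$.

Take $x$, $V$ and $W$ as above, with $W$ open and path-connected, and let $x'\in W\cap X$. For every neighborhood $W'\subseteq W$ of $x'$, the group $R(x',W')$ is conjugate into $R(x,W)$. By the observation every neighborhood of $\varphi(x')$ meets $V$. Thus $\varphi(W\cap X)\subseteq\overline{V}$, and $\varphi$ is continuous. So is $\psi$.

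Finally, for every neighborhood $V$ of $\psi\varphi(x)$ and every sufficiently small neighborhood $W$ of $x$, the group $R(x,W)$ is conjugate into $R(\psi\varphi(x),V)$. Hence $V$ meets $W$, and $\psi\varphi(x)=x$. Similarly $\varphi\psi$ is the identity.
\end{proof}

\section{\UV\ case}

In a \UV\ metric space, a Lebesgue number argument gives the following.
\begin{itemize}
\item[(U)] If null-homotopic loops all meet one compact set and their diameters tend to $0$, then they bound singular disks whose diameters tend to $0$.
\end{itemize}
For a homotopy class $c$ of paths, let $|c|$ be the infimum of the diameters of its representatives. The first lemma is a form of the dyadic arc argument of Brazas and Fischer \cite{BF}.

\begin{lmm}\label{lmm:fill}
Let $\gamma$ be a path in a \UV\ metric space. For $t\in[0,1]$ let $c_t$ be a class of paths from $\gamma(0)$ to $\gamma(t)$, with $c_0$ trivial. If $|c_s^{-1}c_t|\to0$ uniformly as $|t-s|\to0$, then $c_1=[\gamma]$. In particular, a class $c$ of loops with $|c|=0$ is trivial.
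\end{lmm}
\begin{proof}
Map the base $[0,1]$ of a half-disk by $\gamma$. Map the semicircle over each dyadic interval $[s,t]$ by a representative of $c_s^{-1}c_t$, with diameters tending to $0$. The semicircles over an interval and over its two halves bound a triangle whose boundary is mapped to a null-homotopic loop. By (U) we can fill these triangles with disks whose diameters tend to $0$. The resulting map of the half-disk is continuous, so $c_1=[\gamma]$. For the last statement, take $\gamma$ constant and $c_t=c$ for $t>0$.
\end{proof}

As in \cite{E:wild}, we build null-homotopies from the noncrossing pairings of Cannon and Conner \cite{CC}.

\begin{lmm}\label{lmm:disk}
Let $X$ be \UV. A loop $f$ in $E$ is null-homotopic if $r_Ff$ is null-homotopic in $E(X,F)$ for every finite $F\subseteq D$. Moreover $E$ is \UV.
\end{lmm}
\begin{proof}
A loop missing $X$ contracts in its own image. So we may assume that $f$ is proper, and we regard it as a map on the boundary of the unit disk $\DD$. The loop $rf$ is null-homotopic in $X$.

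Call a pairing of windings \emph{good} if no two pairs cross, each pair consists of some $w_d$ and $w_d^-$, and $rf$ is a null-homotopic loop in $X$ on each of the two arcs between the members of a pair. For finite $F$, cancellation in $\pi_1(E(X,F))=\pi_1(X)*\Phi_F$ gives a good pairing of all windings with labels in $F$. There are finitely many such pairings, and they restrict to good pairings for subsets of $F$. By K\"onig's lemma there is a good pairing of all windings.

Join corresponding points of paired windings by straight chords. Let $\mathcal{L}$ consist of these chords, their limits, and the points of $\partial\DD$. No two chords of $\mathcal{L}$ cross, and $f$ has the same value at both ends of each. So $f$ extends to a continuous map $H$ on the closed set $M=\bigcup\mathcal{L}$, constant on each chord. Every chord cuts $rf$ into two null-homotopic loops. For the original chords this holds because the pairing is good. For a limit chord, the two loops are then homotopic to arbitrarily small loops, and Lemma~\ref{lmm:fill} applies.

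Let $\Omega$ be a component of $\DD\setminus M$. It is convex, and $\partial\Omega$ is obtained from $\partial\DD$ by replacing countably many arcs with disjoint interiors by chords of $\mathcal{L}$. An interior point of a winding has a neighborhood in $\DD$ filled by chords, so it is not in $\partial\Omega$. Hence $H|\partial\Omega$ is a loop in $\im(rf)$, obtained from $rf$ by replacing countably many null-homotopic subloops by constants. By (U) these subloops can be contracted simultaneously. So $H|\partial\Omega$ is null-homotopic in $X$.

We check that the diameters of the sets $H(\partial\Omega)$ tend to $0$. Given $\varepsilon>0$, choose $\delta>0$ such that $f$ maps sets of diameter at most $2\delta$ to sets of diameter at most $\varepsilon$. An inscribed triangle with sides at least $\delta$ has area at least $\delta^3/4$. So for all but finitely many $\Omega$, the set $\partial\Omega\cap\partial\DD$ is covered by two sets of diameter at most $2\delta$. Its image $H(\partial\Omega)$ is connected, and so has diameter at most $2\varepsilon$.

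By (U), extend $H$ over the sets $\overline{\Omega}$ by maps into $X$ whose images have diameters tending to $0$. The extension is continuous, because a segment from a point of $\Omega$ to a point of $M$ meets $\partial\Omega$. Thus $f$ is null-homotopic.

The property \UV\ is clear at points of $E\setminus X$. Let $V$ be an open neighborhood in $E$ of $x\in X$. Choose $U_0$ for $U=V\cap X$ as in the definition of \UV, and let $f$ be a loop in $V\cap r^{-1}(U_0)$ which is null-homotopic in $E$. In the construction above, almost all the fillings lie in $U$ because they are small. The others can be chosen in $U$ because $\im(rf)\subseteq U_0$. So $f$ contracts in $V$.
\end{proof}

The loops in the next lemma are of the kind used for the cone over $\HH$ in \cite[Remark 3.7]{E:wild}.

\begin{lmm}\label{lmm:essential}
Suppose that the condition \UV\ fails at $x\in X$. Then there are null-homotopic loops $b_n$ in $E$ at $x$, shrinking to $x$, with the following property. For every infinite $S\subseteq\NN$, the concatenation $b_S=\prod_{n\in S}b_n$ is essential in $E$, while $r_Fb_S$ is null-homotopic in $E(X,F)$ for every finite $F$.
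\end{lmm}
\begin{proof}
Let $U$ witness the failure, and let $U_n\subseteq U$ be path-connected open neighborhoods shrinking to $x$. Choose distinct points $d_n\in D\cap U_n$, paths $q_n$ in $U_n$ from $x$ to $d_n$, and loops $\ell_n$ in $U_n$ at $d_n$ which are null-homotopic in $X$ but not in $U$. Put
\[
b_n=q_n\,w_{d_n}\,\ell_n\,w_{d_n}^-\,\ell_n^-\,q_n^- .
\]
This loop is null-homotopic in $X\cup C_{d_n}$. If $d_n\notin F$, then $r_Fb_n$ contracts in its own image. So $r_Fb_S$ is null-homotopic.

Suppose that $b_S$ extends to $H:\DD\to E$. For $n\in S$ let $m_n$ be the midpoint of $w_{d_n}$. It has two preimages in $\partial\DD$. Let $I_n$ be the open arc between them which carries $\ell_n$, and let $B_n$ be the component of $\DD\setminus H^{-1}(m_n)$ containing $I_n$.

For distinct $n,k\in S$, project $H$ to the figure eight $S_{d_n}\cup S_{d_k}$ and lift it to the universal covering tree, sending the base point to the vertex $1$. Consider the open half-tree beyond the midpoint of the edge from $1$ to $w_{d_n}$. The lift sends $I_n$ into this half-tree and the rest of $\partial\DD$ outside it. By connectedness it sends $B_n$ into it. The half-trees for $n$ and $k$ are disjoint. Hence $B_n\cap B_k=\emptyset$ and $B_n\cap\partial\DD=I_n$.

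The map equal to $rH$ on $B_n$ and to $d_n$ elsewhere is therefore a null-homotopy of $\ell_n$ in $X$. The areas of the disjoint sets $B_n$ tend to $0$. So every point of $B_n$ is within some $\delta_n\to0$ of the frontier of $B_n$ in the plane, and $rH$ maps this frontier into $\im\ell_n$. By uniform continuity the sets $rH(B_n)$ shrink to $x$. Thus $\ell_n$ contracts in $U$ for large $n\in S$, a contradiction.
\end{proof}

Lemmas~\ref{lmm:disk} and \ref{lmm:essential} together prove the following theorem. Brazas and Kent \cite{BK} obtained an analogue of its ``if'' part for disjointly tree-graded spaces.

\begin{thm}\label{thm:limit}
The homomorphism
\[
\pi_1(E(X,D))\longrightarrow\varprojlim_{F\subseteq D\ \mathrm{finite}}\bigl(\pi_1(X)*\Phi_F\bigr)
\]
given by the retractions $r_F$ is injective if and only if $X$ is \UV.\qed
\end{thm}

In the next theorem, the implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are due to Eda.

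\begin{thm}\label{thm:embed}
The following are equivalent.
\begin{itemize}
\item[(1)] $X$ is simply connected and locally simply connected.
\item[(2)] $\sigma_*$ is injective.
\item[(3)] $\pi_1(E(X,D))$ is isomorphic to a subgroup of $\pi_1(\HH)$.
\end{itemize}
\end{thm}
\begin{proof}
Since $X$ is a retract of $E$, the group $\pi_1(X)$ embeds in $K$. So (2) implies that $X$ is simply connected. For simply connected $X$, (H1) shows that $K$ is the kernel of the homomorphism in Theorem~\ref{thm:limit}. Hence (1) and (2) are equivalent. Clearly (2) implies (3).

Let $h:G\to\mathcal{H}$ be injective. For each $n$, the group $\mathcal{H}$ is the free product of $\mathcal{H}_{>n}$ and the free group on the first $n$ circles. By Lemma~\ref{lmm:kernel} and (H1), $h(K)$ is trivial. So (3) implies (2).
\end{proof}

We turn to the realization of homomorphisms by maps.

\begin{lmm}\label{lmm:spatial}
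Let $Y$ be \UV, and let $(Z,Z_0)$ be $(E,X)$ or $(\HH,\{o\})$. A homomorphism $h:\pi_1(Z)\to G'$ which is active at every point of $Z_0$ is induced by a map $Z\to E'$.
\end{lmm}
\begin{proof}
When $Z=\HH$, read $\cl{f}$ as $[f]$. For $x\in Z_0$, apply Lemma~\ref{lmm:point} to the homomorphism $[\ell]\mapsto h\cl{\ell}$ on $\pi_1(Z,x)$. This gives $\varphi(x)\in Y$ and $u_x\in G'$. For a path $f$ from $x\in Z_0$ to $x'\in Z_0$, let $c(f)$ be the class of paths from $\varphi(x)$ to $\varphi(x')$ determined by
\[
\cl{c(f)}=u_x^{-1}\,h\cl{f}\,u_{x'} .
\]
Then $c$ respects homotopy and concatenation. We claim:
\begin{itemize}
\item[$(*)$] For $x\in Z_0$ and every open $V\ni\varphi(x)$ there is a neighborhood $W$ of $x$ such that $c(f)$ has a representative in $V$ for every path $f$ in $W$ with end points in $Z_0$.
\end{itemize}
Choose a neighborhood $V_1$ of $\varphi(x)$ with $\overline{V_1}\subseteq V$. Choose a path-connected open $W\ni x$ such that $c(\ell)$ has a representative in $V_1$ for every loop $\ell$ in $W$ at $x$. Let $q$ be a path in $W$ from $x$ to $x'\in Z_0$, and let $V_2$ be any neighborhood of $\varphi(x')$. There is a loop $\ell$ in $W$ at $x'$ such that $c(\ell)$ has nonempty support and a representative in $V_2$. Its conjugate $c(q\ell q^-)$ has a representative in $V_1$. By Lemma~\ref{lmm:conj}, $V_1$ meets $V_2$ and $c(q)$ has a representative in $V_1\cup V_2$. Hence $\varphi(x')\in\overline{V_1}$, and we may take $V_2=V$. For a path $f$ in $W$ starting at $x'$, write $c(f)=c(q)^{-1}c(qf)$. This proves $(*)$.

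In particular $\varphi$ is continuous on $Z_0$. For each circle $C$ of $Z$, with its loop $w$, define $\varphi|C$ so that $\varphi w$ represents $c(w)$ and has diameter at most $|c(w)|+\diam C$. By $(*)$ and the gluing criterion, $\varphi:Z\to E'$ is continuous.

Let $f$ be a loop at the base point. It remains to show that $c(f)=[\varphi f]$. For $t\in[0,1]$ let $t'$ be the last point of $f^{-1}(Z_0)$ in $[0,t]$, and put $c_t=c(f|[0,t'])\,[\varphi f|[t',t]]$. Let $s<t$. If $[s,t]$ misses $f^{-1}(Z_0)$, then $c_s^{-1}c_t=[\varphi f|[s,t]]$. Otherwise let $s''$ be the first point of $f^{-1}(Z_0)$ in $[s,t]$. Since $c$ and $\varphi$ agree on loops in a single circle,
\[
c_s^{-1}c_t=[\varphi f|[s,s'']]\;c(f|[s'',t'])\;[\varphi f|[t',t]].
\]
By $(*)$ and compactness, $|c_s^{-1}c_t|\to0$ uniformly as $t-s\to0$. The space $E'$ is \UV\ by Lemma~\ref{lmm:disk}, so Lemma~\ref{lmm:fill} gives $c(f)=[\varphi f]$.
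\end{proof}

For homomorphisms to $\mathcal{H}$, and simply connected, locally simply connected Peano continua $X$, the corresponding statement is \cite[Theorem 5.2]{CKKS}.

\begin{thm}\label{thm:iso}
Let $X$ be \UV. Every isomorphism from $\pi_1(E(X,D))$ to $\pi_1(E(Y,D'))$ is induced by a homotopy equivalence which maps $X$ homeomorphically onto $Y$. The inducing map is unique up to homotopy.
\end{thm}
\begin{proof}
Let $h$ be such an isomorphism. By Theorem~\ref{thm:recover} and its proof, $Y$ is \UV\ and $h(K)=K'$. So $h\cl{w_d}\notin K'$ for all $d$, and $h$ is active at every point of $X$. By Lemma~\ref{lmm:spatial}, $h$ is induced by a map $\varphi$, and likewise $h^{-1}$ by a map $\psi$. We show that any map $\theta:E\to E$ inducing the identity fixes $X$ pointwise and is homotopic to the identity. Applied to $\psi\varphi$, to $\varphi\psi$, and to $\psi\varphi_1$ for any other map $\varphi_1$ inducing $h$, this proves the theorem.

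There are arbitrarily small essential loops at each point of $X$, and $\theta_*$ is injective. So $\theta(X)\subseteq X$. For $x\in X$ there is a path $k_x$ from $x$ to $\theta(x)$ with $\ell\simeq k_x(\theta\ell)k_x^-$ for all loops $\ell$ at $x$. Apply Lemma~\ref{lmm:conj} to $\theta\ell$ and $\ell$, for arbitrarily small $\ell$ with nonempty support. This gives $\theta(x)=x$ and $|[k_x]|=0$. By Lemma~\ref{lmm:fill}, $k_x$ is null-homotopic.

Hence $\theta w_d\simeq w_d$ for every $d$. Choose such a homotopy whose diameter exceeds the infimum by at most $\diam C_d$. By (U) for $E$ and the gluing criterion, these homotopies form a homotopy from $\theta$ to the identity.
\end{proof}

\begin{thm}\label{thm:hawaii}
The following are equivalent.
\begin{itemize}
\item[(1)] Every homomorphism $\pi_1(\HH)\to\pi_1(E(X,D))$ is induced by a map.
\item[(2)] $X$ is \UV, and every homomorphism $\pi_1(\HH)\to\pi_1(X)$ is induced by a map.
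\end{itemize}
\end{thm}
\begin{proof}
Assume (2), and let $h:\mathcal{H}\to G$. If $h$ is active at $o$, use Lemma~\ref{lmm:spatial}. Otherwise, for some $n$ all elements of $N=h(\mathcal{H}_{>n})$ have empty support. We show that $N$ is conjugate into $\pi_1(X)$.

We may assume that $N$ contains the class of an essential proper loop $f$. For finite $F$, the group $N$ fixes a unique vertex $v_F$ of $T_F$. This vertex lies on the geodesic from $\bv$ to $[f]\bv$. By Lemma~\ref{lmm:cross} the closed set
\[
Q_F=\{t\in f^{-1}(X):\cl{f|[0,t]}\bv=v_F\}
\]
is nonempty, and it decreases as $F$ grows. Take $t\in\bigcap_FQ_F$ and $u=\cl{f|[0,t]}$. Then $u^{-1}Nu\subseteq\bigcap_FG^F$. An element $g$ of this intersection has the same image as $r_*g$ under every $r_F$, so $g=r_*g$ by Theorem~\ref{thm:limit}. Thus $u^{-1}Nu\subseteq\pi_1(X)$.

By (2), $h|\mathcal{H}_{>n}$ is induced by a map. The first $n$ circles generate a complementary free factor, so this map extends over them to a map inducing $h$.

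Now assume (1). Composing with $r$ gives the second half of (2). Suppose that $X$ is not \UV. The loops $b_n$ of Lemma~\ref{lmm:essential} define a map $b:\HH\to E$, and we take their base point as $x_0$. We construct $2^{2^{\aleph_0}}$ homomorphisms $\mathcal{H}\to G$, by a device of the kind used by Corson \cite{Corson}. As there are only $2^{\aleph_0}$ maps and paths, this contradicts (1).

Each element of $\mathcal{H}$ has a unique reduced infinitary word in letters $a_n^{\pm1}$. Any two reduced words can be written as $W_1V$ and $V^-W_2$ with $W_1W_2$ reduced \cite{E:free,CC}. For $S=\{n_1<n_2<\cdots\}$ let $a_S=a_{n_1}a_{n_2}\cdots$. Let $\mathcal{A}$ be a family of infinite subsets of $\NN$ closed under finite changes. In a reduced word $W$, mark the first letter of each subword $a_S$ and the last letter of each subword $a_S^-$, for all $S\in\mathcal{A}$. Let $h_{\mathcal{A}}(W)$ be the image under $b_*$ of the word formed by the marked letters.

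Clearly $h_{\mathcal{A}}(W^-)=h_{\mathcal{A}}(W)^{-1}$. Cutting a reduced word into $W_1$ and $W_2$ changes only finitely many marks. Indeed, a letter of $W_1$ which loses its mark begins a finite tail of $W_1$ with increasing indices, and the length of such a tail is bounded by its last index. The case of $W_2$ is symmetric. Since $b_*$ kills each letter, $h_{\mathcal{A}}(W_1W_2)=h_{\mathcal{A}}(W_1)h_{\mathcal{A}}(W_2)$. It follows that $h_{\mathcal{A}}$ is a homomorphism.

By Lemma~\ref{lmm:essential}, $h_{\mathcal{A}}(a_S)\neq1$ exactly when $S\in\mathcal{A}$. So the $2^{2^{\aleph_0}}$ families $\mathcal{A}$ give distinct homomorphisms.
\end{proof}

\begin{rmk}
We have not decided whether the conclusion of Theorem~\ref{thm:iso} fails for every $X$ which is not \UV. However, the hypothesis cannot be removed by a proof in ZFC. Assume the continuum hypothesis, and let \UV\ fail at a point $x_0$ which has no compact neighborhood. An example is the product of the cone over $\HH$ with a separable infinite-dimensional Hilbert space. We show that $G$ has $2^{\aleph_1}$ automorphisms, so that most of them are not induced by maps. The argument uses coherent families of functions, as in \cite{MP}.

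Take $U_n$, $d_n$ and $b_n$ from the proof of Lemma~\ref{lmm:essential}. Choose disjoint infinite sets $D_n\subseteq D\cap U_n$ which are closed and discrete in $X$ and contain no $d_k$. For $e\in D_n$ choose a path $q_e$ in $U_n$ from $x_0$ to $e$. Let $L=\bigcup_nD_n$, and call $A\subseteq L$ \emph{thin} if every $A\cap D_n$ is finite. By compactness $G$ is the directed union of the groups $G^{L\setminus A}$ with $A$ thin. For $c:A\to\{0,1\}$, the substitution
\[
w_e\mapsto q_e^-\,b_n^{c(e)}\,q_e\,w_e\qquad(e\in A\cap D_n)
\]
is continuous on $E(X,(D\setminus L)\cup A)$. It induces an automorphism of $G^{L\setminus A}$, whose inverse is given by $-c$. Changing finitely many values of $c$ does not change this automorphism, since each $b_n$ is null-homotopic.

By the continuum hypothesis there are thin sets $A_\xi$, $\xi<\omega_1$, increasing modulo finite sets, such that each $A_{\xi+1}\setminus A_\xi$ is infinite and every thin set is almost contained in some $A_\xi$. Functions $c_\xi:A_\xi\to\{0,1\}$, any two of which differ at only finitely many points of their common domain, then define an automorphism of $G$. We choose them recursively. A countable initial segment can always be continued, and at a successor step we may make $c_{\xi+1}$ constantly $0$ or constantly $1$ on $A_{\xi+1}\setminus A_\xi$.

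These two choices lead to different automorphisms. To see this, pick $e_n\in D_n\cap A_{\xi+1}\setminus A_\xi$ for $n$ in an infinite set $S$. Apply the automorphism to the class of $\prod_{n\in S}q_{e_n}w_{e_n}q_{e_n}^-$, and then collapse the circles over $L$. The result is $1$ for the first choice and $[b_S]\ne1$ for the second. Hence there are $2^{\aleph_1}$ automorphisms.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BF} J. Brazas and H. Fischer, \emph{Test map characterizations of local properties of fundamental groups}, J. Topol. Anal. \textbf{12} (2020), 37--85.

\bibitem{BK} J. Brazas and C. Kent, \emph{Fundamental groups of disjointly tree-graded spaces}, arXiv:2603.07282.

\bibitem{CKKS} A. Call, L. Kennedy, C. Kent and S. Starr, \emph{Fundamental groups of berberings of Peano continua}, arXiv:2612.02239.

\bibitem{CC} J. W. Cannon and G. R. Conner, \emph{The combinatorial structure of the Hawaiian earring group}, Topology Appl. \textbf{106} (2000), 225--271.

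\bibitem{CE} G. R. Conner and K. Eda, \emph{Fundamental groups having the whole information of spaces}, Topology Appl. \textbf{146/147} (2005), 317--328.

\bibitem{Corson} S. M. Corson, \emph{The number of homomorphisms from the Hawaiian earring group}, arXiv:1801.09505.

\bibitem{E:free} K. Eda, \emph{Free $\sigma$-products and noncommutatively slender groups}, J. Algebra \textbf{148} (1992), 243--263.

\bibitem{E:spatial} K. Eda, \emph{The fundamental groups of one-dimensional spaces and spatial homomorphisms}, Topology Appl. \textbf{123} (2002), 479--505.

\bibitem{E:atom} K. Eda, \emph{Atomic property of the fundamental groups of the Hawaiian earring and wild locally path-connected spaces}, J. Math. Soc. Japan \textbf{63} (2011), 769--787.

\bibitem{E:wild} K. Eda, \emph{Making spaces wild (simply-connected case)}, arXiv:2001.01874.

\bibitem{Higman} G. Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. \textbf{27} (1952), 73--81.

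\bibitem{MP} S. Marde\v{s}i\'c and A. V. Prasolov, \emph{Strong homology is not additive}, Trans. Amer. Math. Soc. \textbf{307} (1988), 725--744.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\end{thebibliography}
\end{document}
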